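# All Spacetimes of Two-Dimensional Gravity–Yang–Mills Systems

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Low-dimensional gravity is tractable largely because it can be rewritten as a gauge theory. In two spacetime dimensions this gauge theory is a Poisson σ-model (PSM). It comprises generalized dilaton gravity, $f(R)$ gravity, theories with torsion, and their couplings to Yang–Mills (YM) fields.

The two formulations are not equivalent, however. A spacetime needs an invertible zweibein. The gauge theory also has solutions with degenerate zweibein, and its symmetries pass through them. To count or to quantize spacetimes by means of the gauge theory, one has to know how the two moduli spaces are related.

### 1.1 Motivation

Strobl [1], building on work with Klösch [2], classified the *global* solutions with nonconstant dilaton, i.e. those whose extremals are complete or end in a true singularity. Two problems are left open there.

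First, the PSM count of solutions gives only an upper bound for gravity, because it is not known which gauge classes contain a nondegenerate metric ([1], Sec. 6.2.3). One gauge class can also contain inequivalent spacetimes. This was shown for the Jackiw–Teitelboim model on a cylinder, by means of kink numbers, in [3] (cf. [4] for 2+1 dimensions). Whether further invariants exist remained open.

Second, there are inextendible solutions which are not global, such as the kinks of [5]. A classification of these should not distinguish a solution from its extensions. Extensions are far from unique, and no classification was obtained ([1], Sec. 6.2.5).

Later work determined PSM moduli spaces for large classes of targets [6,7], without the nondegeneracy condition. On the geometric side, the Lorentzian surfaces with a *complete* Killing field were studied in [8,9], and the *complete* solutions of general Cartan realization problems in [10]. To our knowledge both problems have remained open. We solve them for orientable and time-orientable spacetimes.

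### 1.2 Anticipation of the results

Fix any gravity–YM model with smooth potential, and any oriented noncompact surface $M$ of finite type, with $\pi_1(M)$ of rank $m$. Regard two spacetimes on $M$ as equivalent if they are related by a finite chain of extensions and restrictions. No completeness is assumed. We show that

$$
\frac{\{\text{spacetimes on }M\}}{\text{equivalence}}\;=\;\Big(\bigsqcup_{L}\mathrm{Hom}(\pi_1(M),G_L)/G_L\Big)\times\mathbb Z^{m}. \tag{1}
$$

Here $L$ runs over the symplectic leaves of the target, the groups $G_L$ are given explicitly and act by conjugation, and $\mathbb Z^m$ records the kink numbers. The bracket is the PSM moduli space. Thus:

- Every gauge class contains a nondegenerate metric, with arbitrarily prescribed kink numbers.
- Gravity has no invariant beyond the gauge class and the kink numbers.
- Every class in (1) contains an inextendible spacetime.
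- The global solutions of [1] occupy a subset of (1) described by a topological criterion, with one solution per class.

Solutions of constant curvature, degenerate horizons and nongeneric electric fields are all included in (1).

The organization is as follows. Section 2 fixes the setting and section 3 computes the gauge classes. Section 4 treats nondegeneracy by means of Gromov's h-principle, and section 5 proves (1). Sections 6 and 7 locate the inextendible and the global solutions. Section 8 contains examples.

## 2 Preliminaries

### 2.1 The models

We use the conventions of [1]. Let $\mathfrak k$ be the Lie algebra of a compact group, possibly zero, and $K$ the corresponding simply connected group. The target is $N=\mathbb R^2\times J\times\mathfrak k^*$, where $J$ is an open interval. Its coordinates are $X^i=(X^-,X^+,\phi,E)$, and we put $u=2X^+X^-$. The nonzero brackets $\mathcal P^{ij}=\{X^i,X^j\}$ are

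$$
\{X^+,X^-\}=W(u,\phi,E),\qquad \{X^\pm,\phi\}=\pm X^\pm,\qquad \{E^j,E^k\}=f^{jk}{}_lE^l .
$$

The potential $W$ is any smooth function that is $K$-invariant in $E$. With $A_i=(e^+,e^-,\omega,\mathcal A)$ the field equations are

$$
dX^i+\mathcal P^{ij}A_j=0,\qquad dA_i+\tfrac12\mathcal P^{lm}{}_{,i}\,A_l\wedge A_m=0 . \tag{2}
$$

Writing $\varepsilon=e^-\wedge e^+$, they read

$$
\begin{gathered}
d\phi=X^+e^--X^-e^+,\qquad dX^\pm\pm X^\pm\omega\pm We^\pm=0,\\
de^\pm\pm\omega\wedge e^\pm+2X^\pm W_{,u}\,\varepsilon=0,\qquad d\omega+W_{,\phi}\,\varepsilon=0,
\end{gathered}\tag{3}
$$

$$
D_{\mathcal A}E=0,\qquad d\mathcal A+\tfrac12[\mathcal A,\mathcal A]+W_{,E}\,\varepsilon=0 . \tag{4}
$$

Equations (2) make sense on a manifold of any dimension and are preserved by pullback. We speak of *solutions* in this generality.

For a solution on $M\times[0,1]$, write $A=A_t+\lambda\,dt$. The $dt$-components of (2) are then the PSM gauge transformations

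$$
\partial_tX^i=\lambda_j\mathcal P^{ji},\qquad \partial_tA_i=d\lambda_i+\mathcal P^{lm}{}_{,i}A_l\lambda_m . \tag{5}
$$

We call such a solution a *gauge path*, and its two ends *gauge equivalent* (cf. [7,11]). If $\lambda_\pm=0$, then (5) consists of local Lorentz and YM transformations.

### 2.2 Spacetimes, extensions and kink numbers

Throughout, $M$ is the interior of a compact, connected, oriented surface with nonempty boundary. It has the homotopy type of a finite graph. A *spacetime* on $M$ is a solution $\Phi=(X,A)$ with $\varepsilon>0$ everywhere. Its metric is $g=2e^+e^-$. Lorentz transformations are taken from the identity component.

We say that $\Phi'$ *extends* $\Phi$ if, up to a local Lorentz and YM transformation, $\Phi=j^*\Phi'$ for an embedding $j:M\to M$ that is isotopic to the identity through embeddings. *Equivalence* of spacetimes is the equivalence relation generated by this notion. It includes the diffeomorphisms connected to the identity. The topology is kept fixed, since restriction to a small disc would erase all global information.

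Let $\kappa(\Phi)$ be the homotopy class of the zweibein among positively oriented coframes. Since $M$ is parallelizable, these classes form an affine space over $[M,GL^+(2,\mathbb R)]=H^1(M,\mathbb Z)$. Concretely, choose $m$ simple closed curves $\gamma$ forming a basis of $H_1(M)$, and let $k(\gamma)$ be the winding number of $(e^-(\dot\gamma),e^+(\dot\gamma))$ around the origin. These $m$ integers identify the set of classes with $\mathbb Z^m$. The kink number of [1,3,5] counts half turns and equals $2k$.

### 2.3 The symplectic leaves

By (2), a solution on a connected manifold takes values in a single symplectic leaf $L$. By (4), $E$ stays on one coadjoint orbit $\mathcal O\ni E_0$. The gravitational fields therefore solve (3) with the fixed potential $W(\cdot,\cdot,E_0)$. Hence $L=S\times\mathcal O$, where $S$ is a leaf of this pure gravity model.

Equations (3) give $du=2W\,d\phi$, and there are two kinds of leaves $S$.

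- The *critical points*, where $X^\pm=0$ and $W=0$. They correspond to constant dilaton and constant curvature.
- The connected components of $\{2X^+X^-=f(\phi)\}$ with the critical points removed. Here $f$ is a maximal solution of $f'=2W(f,\phi,E_0)$. Its zeros are the Killing horizons.

A leaf of the second kind is a noncompact surface, so $F:=\pi_1(S)$ is a free group.

Suppose $f$ has finitely many zeros, $n$ simple and $d$ multiple ones. Then the surface consists of $2(n+d+1)$ open sectors, $4(n+d)$ rays and $n$ points, and its Euler characteristic is $2-n-2d$. It is connected if $f$ changes sign, and otherwise has two diffeomorphic components. So $F$ has rank $2d+n-1$ in the first case and $d$ in the second. These are the ranks found for the sector moves in [1].

## 3 The gauge classes

The description of gauge classes by holonomies is due to Bonechi and Zabzine [7] for integrable targets. We need explicit groups, as well as the developing map, and give a direct derivation.

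### 3.1 Holonomy

A solution $(\hat X,\hat A)$ on a simply connected manifold $Q$ will be called a *model* of the leaf $L$, with group $G$, if

1. the forms $\hat A_i$ are a coframe on $Q$, and
2. $\hat X:Q\to L$ is a principal $G$-bundle, and $G$ preserves $\hat A$.

**Lemma 1.** *Let $L$ have a model. A solution with leaf $L$ on a connected manifold $B$ is, on the universal covering, the pullback of $(\hat X,\hat A)$ by a map $D:\tilde B\to Q$. This map is unique up to $G$, and $D(\gamma x)=\rho(\gamma)D(x)$ for a homomorphism $\rho:\pi_1(B)\to G$. The gauge classes on $M$ with leaf $L$ correspond bijectively to $\mathrm{Hom}(\pi_1(M),G)/G$.*

*Proof.* Consider the principal $G$-bundle $\{(x,q):X(x)=\hat X(q)\}$ over $B$. For each $v\in T_xB$ there is a unique $v'\in T_qQ$ with $\hat A(v')=A(v)$. By the first equation (2), the pair $(v,v')$ is tangent to the bundle. So $\hat A=A$ defines a connection, which is flat by the second equation (2). Its parallel sections over $\tilde B$ are the maps $D$.

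Taking $B=M\times[0,1]$ shows that the conjugacy class of $\rho$ is gauge invariant. The $\rho$-equivariant maps $\tilde M\to Q$ are the sections of a bundle over $M$ with fibre $Q$. Since $M$ is homotopy equivalent to a graph and $Q$ is simply connected, sections exist and any two are homotopic. A homotopy pulls $(\hat X,\hat A)$ back to a gauge path. ∎

We call $D$ the *development* and $\rho$ the *holonomy*.

Given a spacetime, apply to it the tautological Lorentz and YM transformation on $M^\sharp=\tilde M\times\mathbb R\times K$. The resulting $A_i$ form a coframe, so the development $M^\sharp\to Q$ is a local diffeomorphism. Since $G$ is transitive on the fibres of $\hat X$, this yields *local uniqueness*: if the $X^i$ of two spacetimes agree at two points in given frames, there is a local isomorphism taking one point and frame to the other.

### 3.2 Pure gravity

Let $S$ be two-dimensional. Fix $\phi_*$ in the domain of $f$. Let $C(u,\phi)$ be the value at $\phi_*$ of the solution of $du/d\phi=2W$ through $(u,\phi)$. This is a Casimir function near $S$, with $\mu:=C_{,u}>0$. Along $S$ the kernel of $\mathcal P$ is spanned by $\nu=\frac12dC$, with components

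$$\nu_\pm=\mu X^\mp,\qquad \nu_\phi=-\mu W .$$

Take for $X$ the inclusion of $S$, and choose one-forms $\sigma_i$ on $S$ solving the first equation (2). Denote the left side of the second equation by $F_i[\sigma]$. Differentiating the first equation and using the Jacobi identity gives $\mathcal P^{ij}F_j[\sigma]=0$. Hence $F_i[\sigma]=\eta\,\nu_i$ for a two-form $\eta$.

Differentiating $\mathcal P^{lm}C_{,m}=0$ gives $\mathcal P^{lm}{}_{,i}\,\nu_m\sigma_l=-d\nu_i$. For any one-form $\alpha$ we thus have

$$F_i[\sigma+\alpha\nu]=F_i[\sigma]+\nu_i\,d\alpha . \tag{6}$$

As $S$ is noncompact, $\eta$ is exact, and we may arrange $F_i[\sigma]=0$ (cf. [1,6]). By (6),

$$Q_0=\tilde S\times\mathbb R,\qquad \hat A=\sigma+\nu\,d\tau$$

is a model, where $\tau$ is the coordinate on $\mathbb R$. Its group is $F\times\mathbb R$.

If $S$ is a critical point, put $\Lambda=W_{,\phi}$ there. Equations (3) reduce to

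$$de^\pm=\mp\omega\wedge e^\pm,\qquad d\omega=-\Lambda\varepsilon .$$

These are the Maurer–Cartan equations of $\widetilde{SL}(2,\mathbb R)$ if $\Lambda\neq0$, and of the connected Poincaré group if $\Lambda=0$. The group itself is a model $Q_0$.

### 3.3 Inclusion of Yang–Mills fields

Let $K_E$ be the stabilizer of $E_0$, and put $z=W_{,E}(u,\phi,E_0)$. By the invariance of $W$, the element $z$ lies in the Lie algebra of $K_E$ and is fixed by $K_E$. Denote the space of such elements by $\mathfrak z$.

Suppose that $Q_0$ carries an invariant $\mathfrak z$-valued one-form $\beta$ with $d\beta=-z\hat\varepsilon$. Then $(E_0,\beta)$ solves (4). So does its gauge transform on $Q=Q_0\times K$, which is

$$\hat E=\mathrm{Ad}^*_{k^{-1}}E_0,\qquad \hat{\mathcal A}=k^{-1}dk+\mathrm{Ad}_{k^{-1}}\beta . \tag{7}$$

This is a model of $S\times\mathcal O$. Its group is the product of the group of $Q_0$ with $K_E$, the latter acting on $K$ from the left. It remains to find $\beta$.

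If $S$ is two-dimensional, then $z$ and $\mu$ are functions of $\phi$ on $S$. The first equation (3) gives

$$\hat\varepsilon=\sigma_+\wedge\sigma_-+\mu\,d\phi\wedge d\tau .$$

Choose $\beta_0$ on $S$ with $d\beta_0=-z\,\sigma_+\wedge\sigma_-$, and take $\beta=\beta_0-\big(\int z\mu\,d\phi\big)\,d\tau$.

If $S$ is a point with $\Lambda\ne0$, take $\beta=z\omega/\Lambda$.

If $S$ is a point with $\Lambda=0$, we first pass to the simply connected central extension $H$ of the Poincaré group. It has an additional Maurer–Cartan form $a$, with $da=-\varepsilon$, and a central subgroup $c_t$ dual to $a$. With $\beta=za$, equation (7) gives a solution on $H\times K$. Its one-forms annihilate exactly the orbits of the closed subgroup $Z=\{(c_t,\exp(-tz))\}$, which is central in $H\times K_E$. The solution therefore descends to a model on $Z\backslash(H\times K)$.

Let us summarize.

**Theorem 1.** *The gauge classes on $M$ are in one-to-one correspondence with $\bigsqcup_L\mathrm{Hom}(\pi_1(M),G_L)/G_L$. For $L=S\times\mathcal O$ the groups are*

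| $S$ | $G_L$ |
|---|---|
| two-dimensional | $\pi_1(S)\times\mathbb R\times K_E$ |
| critical point, $W_{,\phi}\ne0$ | $\widetilde{SL}(2,\mathbb R)\times K_E$ |
| critical point, $W_{,\phi}=0$ | $(H\times K_E)/Z$ |

In the first case we write $\rho=(w,b,\rho_{YM})$. The word $w$ and the real numbers $b\in H^1(M,\mathbb R)$ play the role of the block numbers and boost parameters of [1].

## 4 Nondegenerate representatives

We use the following theorem of Gromov ([12]; cf. [13], Sec. 2.1). Let $M$ be a manifold without compact components and $Y$ any manifold. Let $\mathcal R$ be an open set of 1-jets of maps $M\to Y$, invariant under the diffeomorphisms of $M$.

A *formal solution* is a map $s:M\to Y$ together with a bundle map $T:TM\to s^*TY$, such that $(s,T)$ lies in $\mathcal R$ at every point. It is *genuine* if $T=ds$. The theorem states that

- every formal solution is homotopic, through formal solutions, to a genuine one;
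- two genuine solutions that are homotopic as formal solutions are homotopic through genuine ones.

The homotopies may be taken smooth.

The theorem does not apply to (2) directly, since field equations are not an open condition. We therefore first embed a given solution into a solution on a larger manifold $Y$. Every map $M\to Y$ then solves (2) by pullback, and only the open condition of nondegeneracy remains. This device is adapted from Haefliger's treatment of foliations on open manifolds [14] (cf. also [15]).

**Lemma 2.** *Every solution on a manifold $B$ extends to a solution on an open neighbourhood $Y$ of $B\times\{0\}$ in $B\times\mathbb R^2$ for which $e=(e^-,e^+):TY\to\mathbb R^2$ is surjective at every point.*

*Proof.* Solve (5) with the constant parameter $\lambda_+=1$, all other components being zero. The equation for $X$ is the flow of a vector field on $N$, and the equation for $A$ is linear. We thus obtain fields $X$ and $A=A_t+\lambda\,dt$ on a neighbourhood of $B\times\{0\}$ in $B\times\mathbb R$.

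Let $G^i$ and $F_i$ be the left sides of (2) for these fields. The Jacobi identity implies

$$
dG^i=\mathcal P^{ij}{}_{,k}\,G^k\wedge A_j+\mathcal P^{ij}F_j,
$$
$$
dF_i=\tfrac12\mathcal P^{lm}{}_{,ik}\,G^k\wedge A_l\wedge A_m+\mathcal P^{lm}{}_{,i}\,F_l\wedge A_m .
$$

By (5), $G^i$ and $F_i$ have no $dt$-components. Contracting these identities with $\partial_t$ therefore gives a homogeneous linear system of ordinary differential equations for them. They vanish at $t=0$, hence everywhere.

Now repeat the construction with $\lambda_-=1$ in a second direction. Along $B\times\{0\}$, the map $e$ sends the two new coordinate vectors to a basis of $\mathbb R^2$. So it is surjective on a neighbourhood. ∎

**Theorem 2.** *(a) Every solution on $M$ is gauge equivalent to a spacetime with any prescribed class $\kappa$.*

*(b) Two spacetimes on $M$ are joined by a gauge path consisting of spacetimes if and only if they are gauge equivalent and have the same class $\kappa$.*

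*Proof.* For $Y$ as in Lemma 2, let $\mathcal R$ be the condition that $e\circ T$ be invertible. It is open and invariant under diffeomorphisms. Choose a smooth right inverse $r:\mathbb R^2\to TY$ of $e$.

(a) Take $B=M$. Let $s_0$ be the inclusion of $M$ into $Y$, and $\theta$ a coframe of class $\kappa$. Then $(s_0,r\circ\theta)$ is a formal solution. It is homotopic to a genuine solution $s_1$, through formal solutions $(s_t,T_t)$.

Pull the solution on $Y$ back by $(x,t)\mapsto s_t(x)$. This is a gauge path from the given solution to one with zweibein $e\circ ds_1$. The coframes $e\circ T_t$ join this zweibein to $\theta$, so it is invertible and of class $\kappa$.

(b) Necessity is clear. For sufficiency, take a gauge path between the two spacetimes. Reparametrize it to be constant near its ends, and extend it to $B=M\times\mathbb R$. Apply Lemma 2 and put $s_t(x)=(x,t,0)$. Then $s_0$ and $s_1$ are genuine solutions.

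Let $\theta_t$ be a homotopy of coframes between the two zweibeins, and set

$$T_t=ds_t+r\circ(\theta_t-e\circ ds_t).$$

Then $e\circ T_t=\theta_t$ is invertible, and $T_t=ds_t$ for $t=0,1$. So $s_0$ and $s_1$ are homotopic as formal solutions, and hence through genuine ones. Pulling back by the latter homotopy gives the required gauge path. ∎

This proof used no property of $\mathcal P$ besides the Jacobi identity. Theorem 2 thus holds for every Poisson tensor on an open subset of $\mathbb R^n$, integrable or not, with any two components of $A$ serving as the zweibein.

## 5 Classification of all spacetimes

Along a gauge path of spacetimes, the transformations (5) are infinitesimal diffeomorphisms combined with Lorentz and YM transformations. The vector fields involved need not be complete, however. This is why equivalence has to allow extensions and restrictions.

**Lemma 3.** *Two spacetimes on $M$ are equivalent if and only if they are joined by a gauge path consisting of spacetimes.*

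*Proof.* Every map $M\to\mathbb R\times K$ is homotopic to the constant map to the identity. Hence Lorentz and YM transformations are realized by gauge paths of spacetimes. An isotopy of embeddings $j_t$ gives such a path too, namely $j_t^*\Phi'$. This proves one direction.

Conversely, let $\Phi_t$ be a gauge path of spacetimes. By nondegeneracy there is a unique vector field $V=\partial_t+\xi_t$ on $M\times[0,1]$, with $\xi_t$ tangent to $M$, such that $e^\pm(V)=0$. Denote its local flow from time $t$ to time $t'$ by $\psi_{t',t}$.

Shrinking the collars of $M$, choose an embedding $j:M\to M$ that is isotopic to the identity and has relatively compact image. By compactness there is a $\delta>0$ such that $\psi_{t',t}$ is defined on $j(M)$ whenever $|t'-t|\le\delta$.

For fixed $t$, the family $t'\mapsto(\psi_{t',t}\circ j)^*\Phi_{t'}$ obeys (5) with $\lambda_\pm=0$. Its members thus differ from $j^*\Phi_t$ by Lorentz and YM transformations only. The embeddings $\psi_{t',t}\circ j$ are isotopic to $j$. So $\Phi_t$ and $\Phi_{t'}$ both extend $j^*\Phi_t$. Finitely many such steps lead from $\Phi_0$ to $\Phi_1$. ∎

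We can now state the main result.

**Theorem 3.** *Two spacetimes on $M$ are equivalent if and only if they have the same leaf, conjugate holonomies and the same kink numbers. All values of these invariants occur. That is, (1) holds with the groups of Theorem 1.*

*Proof.* By Lemma 3 and Theorem 2(b), equivalence means gauge equivalence together with equality of $\kappa$. By Theorem 2(a), all pairs of a gauge class and a class $\kappa$ occur. The gauge classes are given by Theorem 1. ∎

To identify spacetimes under all orientation-preserving diffeomorphisms, one further divides (1) by the mapping class group of $M$.

## 6 Inextendible representatives

One might suspect that most classes in (1) consist only of pieces of larger spacetimes. This is not so. Call a spacetime *inextendible* if it is not a proper open subset of any connected nondegenerate solution, of whatever topology.

Coverings of punctured spacetimes are a known source of inextendible solutions [5,8]. We let the punctures accumulate along a curve, and choose a covering that restores the original topology.

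**Theorem 4.** *Every class in (1) contains an inextendible spacetime on which all the fields $X^i$ are bounded. All coverings of this spacetime are inextendible as well.*

*Proof.* Start from any spacetime in the class.

*The core.* Choose a finite graph onto which $M$ retracts, with short edges transverse to both null directions. Let $\Sigma$ be a thin compact regular neighbourhood of it, with smooth boundary. If $\Sigma$ is thin enough, no null line in $\Sigma$ runs along a whole edge. Each null line in $\Sigma$ then stays in a compact part of one chart with null coordinates. In particular it has an endpoint in $\Sigma$ in both directions.

*The covering.* Let $\Sigma_0\subset\operatorname{int}\Sigma$ be a smaller regular neighbourhood. Choose a set $\Pi\subset\operatorname{int}\Sigma\setminus\Sigma_0$ that has no accumulation point in $\operatorname{int}\Sigma$ but accumulates at every point of $\partial\Sigma$. Put $\Omega=\operatorname{int}\Sigma\setminus\Pi$. Let $p:\hat M\to\Omega$ be the covering belonging to the subgroup $\pi_1(\Sigma_0)$, and pull the fields back to $\hat M$. They are bounded in the required sense, since $\Sigma$ is compact.

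The surface $\Sigma_0$ lifts to $\hat M$, and its inclusion is a homotopy equivalence. Its complement therefore consists of collars, and $\hat M$ is diffeomorphic to $M$ by a map fixing $\Sigma_0$. Both spacetimes extend $\operatorname{int}\Sigma_0$, so they are equivalent.

A small loop around a point of $\Pi$ is nontrivial in $\pi_1(\Omega)$ and trivial in $\pi_1(\Sigma)$. As $\pi_1(\Sigma_0)$ injects into $\pi_1(\Sigma)$, the loop is not conjugate into $\pi_1(\Sigma_0)$. Hence *it has no closed lift to $\hat M$*.

*Inextendibility.* Suppose that $\hat M$ is a proper open subset of a connected solution $M'$. Any two points of $M'$ are joined by a broken null line. So there is a null autoparallel $\gamma:[0,1]\to M'$ with $\gamma([0,1))\subset\hat M$ and $y=\gamma(1)\notin\hat M$. Carry a parallel Lorentz and YM frame along it.

By the choice of $\Sigma$, the curve $p\circ\gamma$ has an endpoint $x\in\Sigma$, and the projected frame has a limit there. If $x$ lay in $\Omega$, then $\gamma$ would have an endpoint in $\hat M$, which by the Hausdorff property would be $y$. Hence $x\in\Pi\cup\partial\Sigma$.

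The values of $X^i$ in the two limiting frames agree. Local uniqueness (section 3.1) gives an isomorphism $\psi$ from a disc $\Delta\ni x$ in $M$ onto a neighbourhood of $y$, taking frame to frame. We choose $\Delta$ such that $\Delta\cap\Omega$ is connected. The map $\psi$ takes the final part of $p\circ\gamma$, with its parallel frame, to that of $\gamma$. An isometry is determined by its differential at one point, so $\psi$ is a local inverse of $p$ there.

Now take any path in $\Delta\cap\Omega$ starting on this part of $p\circ\gamma$, and lift it to $\hat M$. Consider the parameter values at which $\psi$ agrees, as a germ, with the local inverse of $p$ along the lift. This set is open. It is also closed, because $M'$ is Hausdorff and two isometries of a connected domain that agree on an open subset coincide.

Thus $\psi$ is a section of $p$ over $\Delta\cap\Omega$. But $\Delta\cap\Omega$ contains a small loop around a point of $\Pi$, and this loop would have a closed lift. This is a contradiction. The same argument applies to any covering of $\hat M$. ∎

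## 7 Which classes contain a global solution

In this section $S$ is two-dimensional and $f$ has finitely many zeros.

Call a spacetime *global* if it has no inextendible null ray of finite affine length along which $(u,\phi)$ stays in a compact subset of $\mathbb R\times J$. The global solutions of [1] have this property. From [1], Sec. 6.1 (cf. [2,8]), we take one fact: *for each such leaf there is a simply connected global spacetime $U$*.

Being global concerns only the gravitational fields. Moreover, by (7) the YM fields on a given background are described by $\rho_{YM}$-equivariant maps $\tilde M\to K$. Such maps exist for every $\rho_{YM}$, and any two differ by a YM transformation. It thus suffices to treat pure gravity, with $Q_0=\tilde S\times\mathbb R$.

### 7.1 Uniformization

The following lemma is a Lorentzian counterpart of the description of complete solutions in [10].

**Lemma 4.** *For a global spacetime, the development $\tilde M\times\mathbb R\to Q_0$ is a diffeomorphism.*

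*Proof.* On both manifolds let $V_+,V_-,V_0$ be the vector fields dual to $e^+,e^-,\omega$. The development maps them to each other. The field $V_0$ generates Lorentz boosts and is complete.

Let an integral curve of $V_\pm$ in $Q_0$ be given on a compact interval, and suppose it has been lifted over a half-open subinterval. The lift projects to a null autoparallel along which $X$ stays in a compact set. Its torsion components $2X^\pm W_{,u}$ are then bounded, so its affine length as an extremal is finite. As the spacetime is global, the curve extends, and so does its parallel frame. Hence all integral curves lift.

Composing the three flows, starting from a point $q\in Q_0$, parametrizes a neighbourhood of $q$. The same composition, started from any preimage of $q$, gives a section over this neighbourhood. Running the flows backwards shows that every point over the neighbourhood lies on exactly one such section. The development is thus a covering, and $Q_0$ is simply connected. ∎

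Applied to $U$, the lemma shows that $Q_0$ is a principal $\mathbb R$-bundle over $U$, with the boosts as fibres. The group $F\times\mathbb R$ therefore acts on $U$, the second factor as the flow of a Killing field $\xi$.

Applied to $M$, it shows that a global spacetime is $U/\rho(\pi_1(M))$, where $\pi_1(M)$ acts freely and properly discontinuously through the holonomy. Conversely, all such quotients are global.

### 7.2 The criterion

Cover $S$ by finitely many boost-invariant open discs: the nonempty ones among the sets $\{X^\pm>0\}$ and $\{X^\pm<0\}$, and a set $\{|\phi-\phi_j|<\delta\}$ for each simple zero $\phi_j$. Their pairwise intersections have finitely many components.

The lifts of these discs to $\tilde S$ define an open cover of $U$ by $\xi$-invariant sets $O$. Each $O$ meets only finitely many others, and is disjoint from its images under $F\setminus\{1\}$. In particular

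$$M_S:=U/F$$

is a spacetime with fundamental group $F$.

**Theorem 5.** *(a) If $f$ has a zero, the class $(w,b,\rho_{YM},\kappa)$ contains a global spacetime if and only if $w$ is induced by an orientation-preserving covering map $M\to M_S$, of finite or infinite degree, and $\kappa$ is the class of the zweibein pulled back by this map. There is no condition on $b$ or $\rho_{YM}$.*

*(b) If $f$ has no zero, the class contains a global spacetime if and only if $M$ is the plane, or $M$ is the cylinder, $b\neq0$ and the kink number vanishes.*

*In both cases the global spacetime is unique up to isotopy and Lorentz and YM transformations.*

*Proof.* (a) Put $\Gamma=\pi_1(M)$. We first show that $w$ is injective for a global spacetime.

Otherwise some discrete group $\mathbb Z$ of Killing transformations would act properly on $U$. Then the boosts would act properly on $Q_0/\mathbb Z=\tilde S\times S^1$, and hence on $\tilde S$. But consider, up to an overall sign of $X^\pm$, the points

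$$(X^+,X^-)=(1,f/2)\qquad\text{and}\qquad(X^+,X^-)=(|f|/2,\operatorname{sgn}f)$$

at a common value of $\phi$. They lie on one boost orbit. As $\phi$ tends to a zero of $f$, the boost between them diverges, while both converge. This remains true for their lifts to one sector of $\tilde S$. So the boosts do not act properly.

Now let $w$ be any injective homomorphism and $b$ arbitrary. Let $\gamma\in\Gamma$ act on $U\times[0,1]$ by $(w(\gamma),t\,b(\gamma))$ on the slice at $t$. The properties of the sets $O$ show that this action is free and properly discontinuous.

Choose an invariant partition of unity $\chi_O$ subordinate to the sets $O\times[0,1]$. Choose also constants $c_O$ with $c_{w(\gamma)O}=c_O+b(\gamma)$. The function $\vartheta=\sum c_O\chi_O$ then satisfies $\vartheta\circ\gamma=\vartheta+b(\gamma)$. Consequently the vector field

$$\partial_t+\vartheta\,\xi$$

is $\Gamma$-invariant. Its flow exists for all $t\in[0,1]$, because $\xi$ is complete and preserves each $O$, and $\vartheta$ is bounded on $O\times[0,1]$.

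This flow identifies $U/w(\Gamma)$ with $U/(w,b)(\Gamma)$. It preserves the orientation, the marking by $\Gamma$ and the homotopy class of the zweibein. Finally, $U/w(\Gamma)$ is the covering of $M_S$ belonging to $w(\Gamma)$. Together with section 7.1 this proves both directions of (a).

(b) Here $F$ is trivial, and $U$ is an interval times $\mathbb R$, on which $\xi$ acts by translations. The quotients are the plane and the cylinders with $b\ne0$. Along a closed Killing orbit, $e^\pm(\xi)=\mu X^\pm$ do not change sign, so the kink number is zero.

For uniqueness, two global spacetimes on $M$ with conjugate holonomies are related, by section 7.1, through an orientation-preserving diffeomorphism homotopic to the identity. Such a diffeomorphism is isotopic to the identity [16]. ∎

## 8 Examples and remarks

**The dimension of the moduli space.** Let $r$ be the rank of $\mathfrak k$. For regular $E$ the group $K_E$ is abelian of dimension $r$, and the leaves with two-dimensional $S$ depend on $r+1$ parameters. This part of (1) has dimension

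$$(m+1)(r+1).$$

In [1] this number arises for global solutions, and beyond the cylinder only for models with at least three horizons. By Theorems 3 and 4 it is attained by inextendible spacetimes in every model and on every $M$.

Other parts of (1) can be larger. In pure gravity, a critical point with $W_{,\phi}\ne0$ contributes $3(m-1)$ moduli for $m\ge2$. The analogous effect at vanishing electric field is known from pure gauge theory [6].

**Spherically reduced gravity.** Here $W=1/(4\sqrt\phi)$ on $\phi>0$, and $f=\sqrt\phi+C$. All leaves are discs, so $G_L=\mathbb R$. For positive mass, i.e. $C<0$, Theorem 5 admits only the Kruskal plane as a global solution. On a pair of pants, however, each such mass gives $\mathbb R^2\times\mathbb Z^2$ classes, and each class contains an inextendible spacetime.

**Kinks on the cylinder.** For nonconstant dilaton in pure gravity, the invariants are the leaf, a conjugacy class in $F$, one boost parameter and the kink number. These are the parameters suggested in [1], Sec. 6.2.5. Theorem 3 shows that they are complete and independent. In particular, the kink number is the only invariant lost in passing to the gauge theory.

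**Branched coverings.** In [5] it was suggested, without proof, that the maximally extended universal covering of a kink is a branched covering of $U$. This fails for inextendible kinks in general. Apply Theorem 4 on the cylinder, with trivial holonomy and any nonzero kink number. The universal covering of $\hat M$ is inextendible, and its development into $U$ factors through the compact surface $\Sigma$. Its image thus misses an open subset of $U$, which a branched covering cannot do.

**Scope.** Noncompactness is essential for Theorem 2, since among closed orientable surfaces only the torus admits a zweibein. We have not classified solutions that fail to be orientable or time-orientable, although each of them has a covering with at most four sheets that is both. Models with propagating matter are outside the PSM framework and are not covered.
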